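\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Weinstock inequality in the three-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that geodesic balls are the only maximizers of the first non-zero Steklov eigenvalue among the convex domains of $\Sp^3$ with given boundary area. This answers, in dimension three, the spherical part of a question of Colbois, Girouard, Gordon and Sher. The proof rests on a sharp lower bound for the boundary momentum of a spherical convex set in terms of its perimeter and volume. It also shows that balls are the only maximizers among convex domains of given volume.
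\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a Lipschitz domain with compact closure in a Riemannian manifold. Its first non-zero Steklov eigenvalue is
\begin{equation}\label{rayleigh}
\sigma(\Om)=\min\left\{\frac{\int_\Om|\nabla u|^2\,dx}{\int_{\partial\Om}u^2\,dS}\ :\ u\in H^1(\Om),\ u|_{\partial\Om}\not\equiv0,\ \int_{\partial\Om}u\,dS=0\right\}.
\end{equation}
We write $V(\Om)$ for the volume of $\Om$ and $P(\Om)$ for the area of its boundary.

By a theorem of Weinstock \cite{We}, the disc has the largest $\sigma$ among simply connected planar domains of given perimeter. His proof is conformal, so it also covers $\Sp^2$ and $\mathbb H^2$. In $\R^n$, $n\ge3$, the statement is false even for contractible domains \cite{FS}. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} discovered that it is true for convex ones. They deduced it from the inequality
\begin{equation}\label{euclid}
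\int_{\partial\Om}|x|^2\,dS\ \ge\ a^2P(\Om),
\end{equation}
where $a$ is the radius of the ball with the same volume as the convex set $\Om$. Kwong and Wei \cite{KW} extended their result to star-shaped mean convex domains and obtained inequalities of the same type as \eqref{euclid} in warped products.

Colbois, Girouard, Gordon and Sher \cite[Open Question 4.27]{CGGS} asked whether the Weinstock inequality holds for convex domains of the hyperbolic space and of the sphere. In $\mathbb H^n$ the answer is yes. It is due to Gu, Li and Wan \cite{GLW1} for $n\ge4$, and to the same authors \cite{GLW2} and to Sun, Wang and Wang \cite{SWW} for $n=3$; see also \cite{GWZ} for outward-minimizing domains. For $\Sp^n$, $n\ge 3$, we have found no answer in the literature. The sphere is special already under a volume constraint. Balls maximize $\sigma$ among all domains of given volume in $\R^n$ \cite{Br} and in $\mathbb H^n$ \cite{BS}, whereas Castillon and Ruffini \cite{CR} gave a ring-shaped counterexample on the sphere.

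In this paper we settle the question in $\Sp^3$. We prove that, for every convex domain $\Om\subset\Sp^3$,
\begin{equation}\label{goal}
\sigma(\Om)\le\sigma(\Om^\star)\qquad\text{and}\qquad\sigma(\Om)\le\sigma(\Om^\sharp),
\end{equation}
where $\Om^\star$ and $\Om^\sharp$ are the convex geodesic balls with the same perimeter and the same volume as $\Om$, respectively. Equality holds only for balls. No smoothness, symmetry or smallness is assumed. The eigenvalue of a spherical ball is not a monotone function of its radius, so the isoperimetric inequality does not reduce either statement in \eqref{goal} to the other. We do not prove \eqref{goal} for $n\ge4$; Remark \ref{alldim} records what the argument gives in those dimensions.

The main idea is taken from \cite{BFNT}: use the eigenfunctions of the ball as test functions, and exploit convexity to bound their boundary momentum from below by the \emph{perimeter} times a function of the \emph{volume}. In \cite{BFNT} this bound is obtained from the inverse mean curvature flow and by cropping the set with hyperplanes. Here we crop it with concentric balls (Proposition \ref{momentum}). The test functions are those of \cite{BS,CR,GLW1}.

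On the sphere the momentum bound does not finish the proof, because the energy density of the test functions is larger near the equator than near the pole. We show that the bound absorbs this loss when the volume is small or the isoperimetric deficit is large. For the remaining sets we move the pole and use the gap between the first two positive eigenvalues of $\Sp^2$, as in Fuglede's work \cite{Fu} on nearly spherical sets. Convexity supplies the gradient bound needed there.

\section{Main result}

A \emph{convex domain} of $\Sp^3$ is a set $\Om=K\cap\Sp^3$, where $K\ne\R^4$ is a non-empty open convex cone. From now on all volumes and areas are divided by $4\pi$, which does not affect \eqref{rayleigh}. The ball $B_r$ of radius $r\le\pi/2$ then has perimeter and volume
\[
A(r)=\sin^2r,\qquad v(r)=\tfrac12(r-\sin r\cos r).
\]
By the Crofton formula \cite{Sa}, the perimeter is monotone under inclusion of convex domains. In particular $P(\Om)\le1$.

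We call $p$ a \emph{pole} of $\Om$ if $p\in\Om$ and $p\cdot x\ge0$ for all $x\in\Om$. Given a pole, we write $x=\cos r\,p+\sin r\,\theta$ with $\theta\in\Sp^2\subset p^\perp$, and we denote by $\av{\,\cdot\,}$ the mean value over $\Sp^2$. Then $\Om=\{r<\rho(\theta)\}$ with $0<\rho\le\pi/2$. The function $\rho$ is Lipschitz, since $\cot\rho$ is the gauge of the convex set $K\cap\{x\cdot p=1\}$. If $\alpha$ is the angle between $\partial_r$ and the outer unit normal $\nu$, then
\begin{equation}\label{area}
\int_{\partial\Om}f\,dS=\av{f\,(A(\rho)+\delta)},\qquad
\delta:=A(\rho)\Big(\frac1{\cos\alpha}-1\Big)=\frac{\cos\alpha}{1+\cos\alpha}|\nabla\rho|^2\ge0.
\end{equation}

Set
\[
g=\frac vA,\qquad y=\frac{g'}g=\frac1g-2\cot r,\qquad e=(g')^2+\frac{2g^2}{\sin^2r}.
\]
One checks that $g''+2\cot r\,g'=2g/\sin^2r$. Hence the map $U=g(r)\theta$ has harmonic components, $|\nabla U|^2=e$, and $\int_0^reA=y\,g^2A$. The \emph{energy} and the centred \emph{boundary momentum} of $\Om$ with respect to $p$ are
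\[
E_p=\int_\Om e(r)\,dx,\qquad
W_p=\int_{\partial\Om}g(r)^2\,dS-\frac1{P(\Om)}\left|\int_{\partial\Om}U\,dS\right|^2 .
\]
This section is devoted to the following geometric inequality.

\begin{theorem}\label{main}
Let $\Om\subset\Sp^3$ be a convex domain which is not a ball, and let $b\in(0,\pi/2]$ satisfy $V(\Om)\le v(b)$ and $P(\Om)\ge A(b)$. Then $\Om$ has a pole $p$ such that
\begin{equation}\label{mainineq}
E_p<y(b)\,W_p .
\end{equation}
\end{theorem}

We write $P=P(\Om)$, and we define the volume radius $a\le b$ and the \emph{Deficit} $D$ of $\Om$ by
\[
v(a)=V(\Om),\qquad D=P-A(a).
\]
By the isoperimetric inequality on the sphere \cite{BZ}, $D\ge0$, with equality only for balls. When $a\ge\pi/3$ we use the constants in a row of the following table whose interval $[a_-,a_+]$ contains $a$.
\[
\begin{array}{c|ccc|cccc}
[a_-,a_+]&\gamma&\Lambda&L&d&\mu&\vartheta&\tau\\ \hline
{[\pi/3,\ 1.15]}&0.87&0.14&0.030&\pi/6&1.71&0.324&0.046\\
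{[1.15,\ 1.3]}&0.93&0.44&0.048&0.69&2.08&0.473&0.062\\
{[1.3,\ \pi/2]}&1.10&0.85&-&0.96&2.44&0.574&0.072
\end{array}
\]
Finally, we set $\kappa=1.22$, $k=e-\kappa(g^2)'$ and
\begin{equation}\label{loss}
\ell_a(\rho)=\int_a^\rho\Big[k(r)-k(a)-2\kappa\cot r\,\big(g(r)^2-g(a)^2\big)_+\Big]A(r)\,dr,\qquad 0<\rho\le\frac\pi2 .
\end{equation}
The next two lemmas concern explicit functions only. They are proved in the Appendix.

\begin{lemma}\label{lemy}
We have $y\ge\kappa$ on $(0,\pi/2]$ and $y\le1.29$ on $[\pi/3,\pi/2]$. Moreover $(yA)'>0$ on $(0,\pi/2]$ and, in each row of the table, $(yA)'\ge\gamma A'$ on $[a_-,\pi/2]$.
\end{lemma}

\begin{lemma}\label{leml}
If $a\le\pi/3$, then $\ell_a\le0$. If $\pi/3\le a\le1.3$, then $\ell_a\le L\,g(a)^2$. If $\pi/3\le a\le\pi/2$, then $\ell_a(\rho)\le\Lambda\,g(a)^2(\rho-a)^2$.
\end{lemma}

We prove Theorem \ref{main} in four steps.

\subsection*{Step 1. Existence of balanced poles}

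\begin{proposition}\label{poles}
Let $\Om$ be a convex domain.
\begin{enumerate}
\item[(a)] If $\varphi\in C^1([0,1])$ is positive and non-increasing, then $\Om$ has a pole for which $\int_{\partial\Om}\varphi(\cos r)\sin r\;\theta\,dS=0$.
\item[(b)] $\Om$ has a pole for which $\int_\Om\theta\,dx=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K^*=\{z: z\cdot x\ge0\text{ for all }x\in K\}$ and $\Gamma=\overline K\cap K^*$. The cone $\Gamma$ is not $\{0\}$: if $z$ is the point of $K^*$ nearest to some $x\in K$, then $z-x\in K^{**}=\overline K$, so $z\in K$. Since $\overline K\cap(-K^*)=\{0\}$, the cone $\overline K+K^*$ is closed, and so it is the dual cone of $\Gamma$.

Let $p$ maximize over $\Gamma\cap\Sp^3$ the function $\int_{\partial\Om}\Psi(x\cdot p)\,dS$, where $\Psi'=\varphi$, in case (a), and the function $-\int_\Om\operatorname{dist}(x,p)\,dx$ in case (b). The spherical gradient $Z\in p^\perp$ of this function is the integral in the statement. Maximality gives $Z\cdot\xi\le0$ for all $\xi\in\Gamma$. Thus
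\[
-Z=w+z,\qquad w\in\overline K,\quad z\in K^*.
\]
The numbers $w\cdot p$ and $z\cdot p$ are non-negative and have sum zero, so both vanish. Since $\theta\cdot z=x\cdot z/\sin r\ge0$ on $\overline\Om$, we have $Z\cdot z\ge0$. To obtain $Z=0$ it is therefore enough to show that $Z\cdot w\ge0$.

In case (b), for $w\neq0$, the reflection in $w^\perp$ preserves $r$. It maps $\Om\cap\{x\cdot w<0\}$ into $\Om$, because it adds to $x$ a positive multiple of $w$. Hence $Z\cdot w\ge0$.

In case (a), assume first that $\partial\Om$ is smooth, with mean curvature $H\ge0$. The function $f(c)=\int_0^1\varphi(cs)\,s\,ds$ satisfies $f>0$, $f'\le0$ and $2f+cf'=\varphi$. For the field $X=f(x\cdot p)\,(w-(w\cdot x)x)$ we get, using $w\cdot p=0$,
\[
\operatorname{div}_{\partial\Om}X=-\varphi(x\cdot p)\,(w\cdot x)-f'(x\cdot p)\,(p\cdot\nu)(w\cdot\nu).
\]
By convexity $p\cdot\nu\le0$ and $w\cdot\nu\le0$. The tangential divergence theorem then gives
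\[
Z\cdot w=\int_{\partial\Om}\varphi\,(w\cdot x)\,dS=-\int_{\partial\Om}\big[Hf+f'\,(p\cdot\nu)\big](w\cdot\nu)\,dS\ge0 .
\]
A general convex domain is a Hausdorff limit of smooth ones, and the boundary measures converge weakly (apply the weak continuity of curvature measures \cite[Section 4.2]{Sc} to the truncated cones). Passing to a subsequence, we again find $p\in\Gamma\cap\Sp^3$ with $Z=0$.

It remains to exclude $p\in\partial\Om$. In that case there is a unit vector $z\in K^*$ with $z\cdot p=0$. In case (b) this gives $Z\cdot z>0$, which is false. In case (a), $Z\cdot z=0$ forces $\partial\Om\subset z^\perp$. Then $\Om$ is a hemisphere and $p=z$, again a contradiction.
\end{proof}

\subsection*{Step 2. A lower bound for the boundary momentum}

The following estimate plays the role of \eqref{euclid}.

\begin{proposition}\label{momentum}
For every pole of $\Om$ and every non-decreasing $F\in C^1([0,\pi/2])$,
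\begin{multline}\label{mom}
\int_{\partial\Om}F(r)\,dS\ \ge\ F(a)P+\av{\int_a^\rho\Big[F'+2\cot r\,(F-F(a))_+\Big]A\,dr}\\
+\av{(F(\rho)-F(a))_+\,\delta}.
\end{multline}
\end{proposition}

\begin{proof}
Crop $\Om$ with the ball $B_t$ centred at the pole, $0<t\le a$. The set $\Om\cap B_t$ is convex, so $P(\Om\cap B_t)\le P(B_t)$. Its boundary contains the disjoint sets $\partial\Om\cap B_t$ and $\Om\cap\partial B_t$. Therefore
\[
\int_{\partial\Om\cap B_t}dS\le\int_{\partial B_t\setminus\Om}dS=A(t)\av{\mathbf 1_{\{\rho\le t\}}}.
\]
Multiplying by $F'(t)$ and integrating over $(0,a)$, we find
\[
\int_{\partial\Om}(F(a)-F)_+\,dS\le\av{\mathbf 1_{\{\rho<a\}}\int_\rho^aF'A\,dr}.
\]
On the other hand, \eqref{area} and $A'=2\cot r\,A$ give
\[
\int_{\partial\Om}(F-F(a))_+\,dS=\av{\mathbf 1_{\{\rho>a\}}\int_a^\rho\big[F'+2\cot r\,(F-F(a))\big]A\,dr}+\av{(F(\rho)-F(a))_+\delta}.
\]
Subtracting the first relation from the second proves \eqref{mom}.
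\end{proof}

We apply \eqref{mom} with $F=g^2$. This function is convex, because
\[
(g^2)''=2g^2\big((y-\cot r)^2+2+\cot^2r\big).
\]
By the definition of $a$ we have $\av{\int_a^\rho A\,dr}=0$, so we may subtract $F'(a)$ from the bracket in \eqref{mom}. The inner integral then becomes non-negative for every $\rho$. For the same reason we may write
\[
E_p=y(a)g(a)^2A(a)+\av{\int_a^\rho(e-e(a))A\,dr}.
\]
Now multiply \eqref{mom} by $y(b)$, use $y(b)\ge\kappa$ in front of the non-negative integral, and subtract $E_p$. For every pole we obtain
\begin{equation}\label{basic}
y(b)\int_{\partial\Om}g^2\,dS-E_p\ \ge\ g(a)^2\,G-\av{\ell_a(\rho)}+y(b)\av{(g(\rho)^2-g(a)^2)_+\,\delta},
\end{equation}
where
\[
G=y(b)P-y(a)A(a)=y(b)\big(P-A(b)\big)+\int_a^b(yA)'\,dr .
\]
Since $D>0$ and $y(b)\ge\kappa>\gamma$, Lemma \ref{lemy} yields
\begin{equation}\label{gain}
G>0,\qquad\text{and}\qquad G\ge\gamma D\quad\text{if }a\ge\pi/3 .
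\end{equation}

\subsection*{Step 3. Sets with small volume or large Deficit}

\begin{proposition}\label{step3}
The conclusion of Theorem \ref{main} holds if $a\le\pi/3$. It also holds if $\pi/3\le a\le1.3$ and $\gamma D>L$.
\end{proposition}

\begin{proof}
The function $g(r)/\sin r$ is smooth and even on $(-\pi,\pi)$, hence it is a smooth function $\varphi$ of $\cos r$. On $[0,\pi/2]$ it equals $\int_0^1s^2(1-s^2\sin^2r)^{-1/2}ds$, so $\varphi$ is positive and decreasing on $[0,1]$. Proposition \ref{poles}(a) gives a pole with $\int_{\partial\Om}U\,dS=0$. For this pole, \eqref{basic} implies
\[
y(b)W_p-E_p\ge g(a)^2G-\av{\ell_a(\rho)}.
\]
In both cases the right-hand side is positive, by \eqref{gain} and Lemma \ref{leml}.
\end{proof}

\subsection*{Step 4. Sets with large volume and small Deficit}

In this step $a\ge\pi/3$, and $p$ is the pole given by Proposition \ref{poles}(b). Thus
\begin{equation}\label{orth}
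\av{v(\rho)}=v(a),\qquad\av{v(\rho)\,\theta}=0 .
\end{equation}
We first show that this pole is far from the boundary.

\begin{lemma}\label{inradius}
We have $\min\rho>d$.
\end{lemma}

\begin{proof}
Suppose not. The supporting great sphere at a boundary point nearest to $p$ shows that, after a rotation, $\Om\subset\{\theta_1\tan r<\tan d\}$. Recall that $\theta_1$ is uniformly distributed on $[-1,1]$, and put $m(r)=\min\{1,\tan d\cot r\}$. By \eqref{orth} and $v\le\pi/4$, for every $\lambda>0$,
\begin{align*}
v(a)=\av{v(\rho)(1+\lambda\theta_1)}
&\le\frac12\int_0^{\pi/2}\Big(m+\frac\lambda2m^2\Big)A\,dr+\frac\pi8\int_{-1}^0(1+\lambda s)_+\,ds\\
&\le\frac d4+\frac\lambda4\Big(v(d)+\tan^2d\;v\big(\tfrac\pi2-d\big)\Big)+\frac\pi{16\lambda}.
\end{align*}
Optimizing in $\lambda$ we get
\[
v(a)\le\frac14\Big(d+\sqrt{\pi\big(v(d)+\tan^2d\;v(\tfrac\pi2-d)\big)}\Big).
\]
In the three rows, the right-hand side is less than $0.302$, $0.387$, $0.517$, while $v(a_-)$ is greater than $0.307$, $0.388$, $0.521$. This is a contradiction.
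\end{proof}

Set $\varepsilon=\av\delta$ and $N=\av{(\rho-a)^2}$. Note that $\varepsilon>0$, since $\Om$ is not a ball.

\begin{lemma}\label{stability}
We have $\varepsilon\ge\mu N$ and $D\ge\vartheta\varepsilon$.
\end{lemma}

\begin{proof}
Since $B_d\subset\Om$ and $\Om$ is convex, $\sin\rho\cos\alpha=-p\cdot\nu\ge\sin d$. By \eqref{area},
\[
\varepsilon\ge\frac{\sin d}{1+\sin d}\av{|\nabla\rho|^2}.
\]
Let $\zeta=\rho-a$, and let $\Pi$ be the orthogonal projection of $L^2(\Sp^2)$ onto the spherical harmonics of degree at most one. As $|v''|\le1$, we can write $v(\rho)-v(a)=A(a)\zeta+q$ with $|q|\le\zeta^2/2$. By \eqref{orth}, $A(a)\Pi\zeta=-\Pi q$. Hence
\[
\av{(\Pi\zeta)^2}\le\frac{\av{q^2}}{A(a)^2}\le\eta^2N,\qquad\eta=\frac{\max\{a-d,\ \frac\pi2-a\}}{2\sin^2a}.
\]
The harmonics of degree at least two have eigenvalue at least $6$, so
\[
\varepsilon\ge\frac{6\sin d}{1+\sin d}\,(1-\eta^2)\,N .
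\]
In each row $(\frac\pi2-a)/\sin^2a$ is decreasing in $a$, and $(a-d)/\sin^2a$ is increasing because $\tan a\ge\sqrt3>2(a-d)$. Evaluating at the endpoints gives $\eta\le0.376$, $0.329$, $0.306$ in the three rows, and $\varepsilon\ge\mu N$ follows.

The function $A(r)-2\cot a\;v(r)$ has a critical point at $r=a$, and its second derivative is $2\sin(a-2r)/\sin a\ge-2/\sin a$. With \eqref{orth}, this gives $\av{A(\rho)}\ge A(a)-N/\sin a$. Since $P=\av{A(\rho)}+\varepsilon$, we conclude that
\[
D\ge\varepsilon-\frac N{\sin a}\ge\Big(1-\frac1{\mu\sin a_-}\Big)\varepsilon\ge\vartheta\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{step4}
The conclusion of Theorem \ref{main} holds if $a\ge\pi/3$ and $D\le\tau P$.
\end{proposition}

\begin{proof}
By \eqref{area}, \eqref{orth} and $gA=v$, we have $\int_{\partial\Om}U\,dS=\av{g(\rho)\,\theta\,\delta}$. The Cauchy--Schwarz inequality and $\varepsilon\le P$ give
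\[
\frac1P\left|\int_{\partial\Om}U\,dS\right|^2\le\frac\varepsilon P\av{g(\rho)^2\delta}\le g(a)^2\frac{\varepsilon^2}P+\av{(g(\rho)^2-g(a)^2)_+\,\delta}.
\]
We multiply this by $y(b)$ and subtract it from \eqref{basic}. The last terms cancel. Using \eqref{gain} and Lemmas \ref{lemy}, \ref{leml} and \ref{stability}, together with $\varepsilon/P\le D/(\vartheta P)\le\tau/\vartheta$, we get
\[
\frac{y(b)W_p-E_p}{g(a)^2}\ \ge\ \gamma D-\Lambda N-1.29\,\frac{\varepsilon^2}P\ \ge\ \Big(\gamma\vartheta-\frac\Lambda\mu-1.29\,\frac\tau\vartheta\Big)\varepsilon .
\]
In the three rows, the last bracket is greater than $0.016$, $0.059$, $0.12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $a>1.3$, then $P\le1$ gives $D/P\le\cos^2a\le0.072$, and Proposition \ref{step4} applies. If $a\le1.3$ and Proposition \ref{step3} does not apply, then $a\ge\pi/3$ and $\gamma D\le L$. In this case $D/P\le L/(\gamma A(a_-))\le\tau$, and Proposition \ref{step4} applies again.
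\end{proof}

\section{Isoperimetric inequalities for the Steklov eigenvalue}

We now pass from Theorem \ref{main} to the eigenvalue. For a ball of radius $b\le\pi/2$, separation of variables shows that the first non-zero eigenvalue belongs to the spherical harmonics of degree one. The eigenfunctions are the components of $U$, and $\sigma(B_b)=y(b)$.

\begin{theorem}[Weinstock and Brock inequalities in $\Sp^3$]\label{steklov}
Let $\Om\subset\Sp^3$ be a convex domain, and let $B$ be a geodesic ball of radius at most $\pi/2$ such that $V(\Om)\le V(B)$ and $P(\Om)\ge P(B)$. Then
\[
\sigma(\Om)\le\sigma(B),
\]
with equality if and only if $\Om$ is congruent to $B$. In particular, both inequalities in \eqref{goal} hold, and each is strict unless $\Om$ is a ball.
\end{theorem}

\begin{proof}
Let $b$ be the radius of $B$. If $\Om$ is a ball, the two constraints force its radius to be $b$. Otherwise, let $p$ be the pole given by Theorem \ref{main}. Subtract from each component of $U$ its mean value on $\partial\Om$, use the three resulting functions in \eqref{rayleigh}, and add. This gives
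\[
\sigma(\Om)\,W_p\le E_p<y(b)\,W_p=\sigma(B)\,W_p ,
\]
so $\sigma(\Om)<\sigma(B)$. The balls $\Om^\star$ and $\Om^\sharp$ exist because $\Om$ lies in a hemisphere and $P(\Om)\le1$. By the isoperimetric inequality, both are admissible choices of $B$.
\end{proof}

\begin{remark}
The function $y$ first decreases and then increases, with $y(5\pi/12)=1.226\ldots$ and $y(\pi/2)=4/\pi=1.273\ldots$ (see the Appendix). So the first inequality in \eqref{goal} is the stronger one for small sets, and the second for sets close to a hemisphere. When the minimum point of $y$ lies strictly between the radii of $\Om^\sharp$ and $\Om^\star$, Theorem \ref{steklov} improves on both.
\end{remark}

\begin{remark}\label{alldim}
Propositions \ref{poles} and \ref{momentum} hold in every $\Sp^n$ with the same proofs. One takes $A=\sin^{n-1}r$ and $f(c)=\int_0^1\varphi(cs)s^{n-2}ds$, and replaces $2\cot r$ by $(n-1)\cot r$. Let $\bar x\in\R^{n+1}$ be the barycentre of $\partial\Om$. The choice $\varphi=1$, $F=-\cos r$ gives $|\bar x|\le\cos a$, that is,
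\[
\int_{\partial\Om}|x-\bar x|^2\,dS\ge P(\Om)\sin^2a
\]
for every convex domain of $\Sp^n$. This is the exact analogue of \eqref{euclid}, with equality for balls. It implies $\sigma(\Om)\le nV(\Om)/(P(\Om)\sin^2a)$. The latter bound is not attained by balls, because the coordinate functions are not harmonic on the sphere.
\end{remark}

\section{Appendix}

Here we prove Lemmas \ref{lemy} and \ref{leml}. We write $t=\cot r$, so that
\begin{equation}\label{riccati}
y'=2(1+t^2)-2ty-y^2,\qquad(yA)'=2-y^2\sin^2r .
\end{equation}
We shall use the following values, truncated after the last digit shown.
\[
\begin{array}{c|cccccc}
r&t&A&v&g^2&y&(yA)'/A'\\ \hline
\pi/3&0.5773&0.75&0.3070&0.1676&1.2875&0.873\\
1.15&0.4475&0.8331&0.3885&0.2175&1.2490&0.939\\
1.3&0.2776&0.9284&0.5211&0.3150&1.2263&1.170
\end{array}
\]
Also $g(\pi/2)=\pi/4$ and $y(\pi/2)=4/\pi$.

\begin{proof}[Proof of Lemma \ref{lemy}]
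Near $0$ we have $y\sim1/r$ and $y'<0$. By \eqref{riccati}, $y'$ has the sign of $\phi(t)-y$, where $\phi(t)=\sqrt{2+3t^2}-t$. At a zero of $y'$ we have $y''=2(\phi(t)-2t)/\sin^2r$, which has the sign of $r-\pi/3$. Since $y'(\pi/3)<0$, it follows that $y'<0$ on $(0,\pi/3]$ and that every zero of $y'$ is a strict local minimum. As $y'(\pi/2)>0$, there is exactly one zero $r_*$. In particular $y\le\max\{y(\pi/3),4/\pi\}<1.29$ on $[\pi/3,\pi/2]$.

At $r=5\pi/12$ we have $y=1.2261\ldots$ and $\phi(t)=1.2204\ldots$, so $r_*>5\pi/12$. Since $\phi$ decreases on $[0,1/\sqrt3]$, we get $\min y=\phi(\cot r_*)>1.22$.

The function $Y=y\sin r$ satisfies $Y(0)=1$, $Y(\pi/2)=4/\pi$ and $Y'\sin r=2-Y^2-Y\cos r$. Hence it never reaches $\sqrt2$, and $(yA)'=2-Y^2>0$.

Finally, let $Q=(yA)'-\gamma A'=2-Y^2-\gamma\sin2r$. By the values above, $Q(a_-)>0$. At a zero of $Q$ in $[\pi/3,\pi/2]$ we would have $Y'=(2\gamma-y)\cos r$, and so
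\[
Q'=y(y-2\gamma)\sin2r-2\gamma\cos2r\ge-\gamma^2\tfrac{\sqrt3}2+\gamma>0 .
\]
Thus $Q$ has no first zero after $a_-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{leml}]
\emph{A bound for $k'$.} From $g'=yg$ and $g''=2(1+t^2-ty)g$ we compute
\[
\frac{k'}{2g^2}=-(\kappa+2t)\,y^2+2\,(2+2t^2+\kappa t)\,y-2(1+t^2)(t+\kappa).
\]
Maximizing this quadratic polynomial in $y$ gives
\begin{equation}\label{kprime}
k'\le2g^2h(t),\qquad h(t)=\frac{1.0232-2.44\,t+2.5116\,t^2-2.44\,t^3}{1.22+2t}.
\end{equation}
The numerator is decreasing, and it is negative at $t=1/\sqrt3$. Hence $h(t)<0$ for $r\le\pi/3$. For $0\le t\le0.578$ we claim that
\begin{equation}\label{lines}
h(t)\le\bar h(t):=\max\{0.84-2.16\,t,\ 0.56-0.96\,t\}.
\end{equation}
Indeed, $(1.22+2t)(\bar h-h)$ equals
\begin{align*}
0.0016+1.4848\,t-6.8316\,t^2+2.44\,t^3&\quad\text{on }[0,\tfrac7{30}],\\
-0.34+2.3888\,t-4.4316\,t^2+2.44\,t^3&\quad\text{on }[\tfrac7{30},0.578],
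\end{align*}
and each cubic is concave on its interval and positive at both endpoints. The function $\bar h$ is positive and decreasing on $[0,0.578]$. Below we write $x=\pi/2-r$ and $x_a=\pi/2-a$, and we use $t=\tan x\ge x$.

\smallskip
\emph{The case $\rho\le a$.} By Fubini's theorem,
\[
\ell_a(\rho)=\int_\rho^ak'(r)\,\big(v(r)-v(\rho)\big)\,dr .
\]
This is non-positive if $a\le\pi/3$. If $a\ge\pi/3$, then \eqref{kprime}, \eqref{lines} and $v(r)-v(\rho)\le\min\{r-\rho,\,v(a)\}$ give
\[
\frac{\ell_a(\rho)}{g(a)^2}\le\bar h(\cot a)\,(a-\rho)^2,\qquad
\frac{\ell_a(\rho)}{g(a)^2}\le2v(a)\int_{x_a}^{\pi/6}\bar h(x)\,dx .
\]
In the three rows $\bar h(\cot a)\le0.131$, $0.294$, $0.84$, which is at most $\Lambda$. In the first two rows the second bound is at most $0.009$ and $0.048$, hence at most $L$.

\smallskip
\emph{The case $\rho\ge a$.} Now Fubini's theorem gives
\[
\ell_a(\rho)=\int_a^\rho\Big[k'(r)\big(v(\rho)-v(r)\big)-\kappa\,(g^2)'(r)\big(A(\rho)-A(r)\big)\Big]dr .
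\]
We have $(g^2)'\ge2\kappa g^2$ and
\[
A(\rho)-A(r)\ge\cos r\,(\cos r-\cos\rho)\ge\cos r\,\big(v(\rho)-v(r)\big).
\]
Therefore
\begin{equation}\label{outer}
\ell_a(\rho)\le I_a(\rho):=\int_a^\rho2g^2\,\big(h(t)-\kappa^2\cos r\big)\big(v(\rho)-v(r)\big)\,dr .
\end{equation}
For $x\le\pi/6$, \eqref{lines} and $\cos r\ge3x/\pi$ imply
\[
h(t)-\kappa^2\cos r\le3.5\,(0.24-x)_+-2.38\,(x-0.24)_+ .
\]
Let $a\ge\pi/3$. For $a\le r\le\rho$ we have $g(a)\le g(r)\le\pi/4$ and $A(a)(\rho-r)\le v(\rho)-v(r)\le\rho-r$. Hence $I_a(\rho)\le\int_a^\rho\omega(r)(\rho-r)\,dr$, where
\[
\omega(r)=4.32\,(0.24-x)_+-4.76\,g(a)^2A(a)\,(x-0.24)_+ .
\]
Since $\omega$ is non-decreasing in $r$, the quotient
\[
\frac1{(\rho-a)^2}\int_a^\rho\omega(r)(\rho-r)\,dr=\int_0^1\omega\big(a+s(\rho-a)\big)(1-s)\,ds
\]
is largest at $\rho=\pi/2$. For $a<\rho\le\pi/2$ we thus have
\begin{equation}\label{quadratic}
I_a(\rho)\le M(a)\,\frac{(\rho-a)^2}{x_a^2},\qquad M(a):=\int_0^{x_a}\omega\,x\,dx .
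\end{equation}
If $z=x_a-0.24\ge0$, then
\[
M(a)=0.72\,(0.24)^3-4.76\,g(a)^2A(a)\,z^2\big(\tfrac z3+0.12\big)<0.01 .
\]
This is increasing in $a$, because the logarithmic derivative of $g^2Az^2$ is $2y+2\cot a-2/z<0$. Likewise $x_a\,g(a)$ is decreasing, because $y\le1.29<1/x_a$. We now go through the ranges of $a$.

\begin{itemize}
\item Let $a\le\pi/3$. We have $M(\pi/3)<0.01-0.0103<0$, so $I_{\pi/3}\le0$. The integrand in \eqref{outer} is non-positive for $r\le\pi/3$. Hence $\ell_a\le0$.
\item In the first row, $M(a)\le M(1.15)<0.005$, $g(a)^2\ge0.1676$ and $x_a^2g(a)^2\ge0.0385$. So $\ell_a(\rho)/g(a)^2\le\min\{0.030,\ 0.13\,(\rho-a)^2\}$.
\item In the second row, $M(a)<0.01$, $g(a)^2\ge0.2175$ and $x_a^2g(a)^2\ge0.023$. So $\ell_a(\rho)/g(a)^2\le\min\{0.046,\ 0.44\,(\rho-a)^2\}$.
\item In the third row with $x_a\ge0.24$, we have
\[
\frac{M(a)}{x_a^2g(a)^2}\le\frac{0.01}{0.24^2\cdot0.315}<0.56 .
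\]
If instead $x_a<0.24$, then $M(a)/x_a^2=0.5184\,(1-x_a/0.36)$, while $y\le1.29$ gives $g(a)^2\ge(\pi/4)^2(1-2.58\,x_a)$. The quotient is at most $0.5184\,(4/\pi)^2<0.85$.
\end{itemize}
These are the required bounds.
\end{proof}

\end{document}
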